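# Stable fluctuations of Biggins' martingale without regular variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W_n\to W$ be Biggins' martingale of a branching random walk. Iksanov, Kolesko and Meiners proved a stable limit theorem for $W-W_n$ when $\mathbb P(W_1>x)\sim cx^{-\alpha}$. We show that for non-lattice walks, $W_1$ need not lie in the domain of attraction of any stable law. Under an exponential moment assumption on the displacements, we determine exactly when $W-W_n$ has a nonzero scaling limit. Below the critical parameter and for $\alpha<2$, this happens if and only if $\log \mathbb P(W_1>x)/\log x$ converges. At the critical parameter there is always a limit, and its form changes at the moment $\mathbb E[W_1^\alpha\log^+W_1]$. For $\alpha=2$ there is always a mixed Gaussian limit.

## 1. Introduction and results

Consider a branching random walk on $\mathbb R$ with positions $x(u)$, natural filtration $(\mathcal F_n)$ and offspring number $N$, where $\mathbb EN>1$. Fix $\theta$ with $m(\theta)=\mathbb E\sum_{|u|=1}e^{-\theta x(u)}<\infty$, and put

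$$Y_u=\frac{e^{-\theta x(u)}}{m(\theta)^{|u|}},\qquad W_n=W_n(\theta)=\sum_{|u|=n}Y_u,\qquad M(p)=\mathbb E\sum_{|u|=1}Y_u^p=\frac{m(p\theta)}{m(\theta)^p}.$$

Throughout, we assume that $\mathbb P(W_1=1)<1$, and that $\mathbb EW_1^p<\infty$ and $M(p)<1$ for some $p\in(1,2]$. Then $W_n$ converges in $L^p$ to a limit $W=W(\theta)$ [6]. Write
$$R_n=W-W_n,\qquad \Delta_n=W_{n+1}-W_n.$$

### Known results

Iksanov, Kolesko and Meiners [17] assumed $\alpha\in(1,2)$, $\kappa=M(\alpha)<1$ and $\mathbb P(W_1>x)\sim cx^{-\alpha}$. They proved that $(\kappa^{-(n-k)/\alpha}R_{n-k})_{k\ge0}$ converges to $W(\alpha\theta)^{1/\alpha}$ times a stable autoregressive process. This limit vanishes when $\alpha\theta$ is the critical parameter. Earlier one-dimensional results, under domain-of-attraction hypotheses, are due to Heyde [15] for Galton–Watson processes and to Rösler, Topchii and Vatutin [22] when $M(\alpha+\varepsilon)<\infty$.

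Iksanov and Kabluchko [16] obtained Gaussian fluctuations when $\mathbb EW_1^2<\infty$. The later paper [18] added two regimes for real $\theta$. One is the case where $2\theta$ is critical and $\mathbb EW_1^2<\infty$. The other is the case where $\alpha\theta$ is critical for some $\alpha<2$ and $W$ has a finite moment of order greater than $\alpha$.

### New results

Define
$$\alpha=\sup\{p\in(1,2):\ \mathbb EW_1^p<\infty\text{ and }s\mapsto M(s)^{1/s}\text{ is nonincreasing on }[1,p]\}.$$
Convexity of $\log M$ gives $\alpha\in(1,2]$. We use two assumptions.

* **(NL)** There is no deterministic set $a+d\mathbb Z$ that almost surely contains all $\log Y_u$, $|u|=1$.
* **(M)** $M(\alpha+\varepsilon)<\infty$ for some $\varepsilon>0$.

Put $\kappa=M(\alpha)<1$ and $V(u)=|u|\log\kappa-\alpha\log Y_u$. Under (M),
$$\mu:=\log\kappa-\alpha M'(\alpha)/\kappa\ge0,$$
and $\mu=0$ means that $\alpha\theta$ is critical. If $\alpha<2$ and $\mu>0$, the definition of $\alpha$ forces $\mathbb EW_1^p=\infty$ for all $p>\alpha$. Set
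$$Z=W(\alpha\theta)\quad\text{if }\mu>0,\qquad Z=\lim_n\sum_{|u|=n}V(u)e^{-V(u)}\quad\text{if }\mu=0.$$
In both cases $0<Z<\infty$ almost surely on survival (Section 2).

Let $\zeta,\zeta_0,\zeta_1,\dots$ be i.i.d. and independent of $Z$, with $\mathbb Ee^{-t\zeta}=e^{t^\alpha}$ for $t\ge0$. Their law is spectrally positive $\alpha$-stable if $\alpha<2$, and $N(0,2)$ if $\alpha=2$. Define a stationary sequence by
$$U_0=\zeta_0,\qquad U_k=\kappa^{1/\alpha}U_{k-1}+(1-\kappa)^{1/\alpha}\zeta_k.$$
We say that **(SF)** holds if there are constants $a_n>0$ with $a_{n+1}/a_n\to\kappa^{1/\alpha}$ such that
$$\big(R_{n-k}/a_{n-k}\big)_{k\ge0}\ \longrightarrow\ Z^{1/\alpha}(U_k)_{k\ge0}$$
in finite-dimensional distributions.

**Theorem 1.** *Assume (NL), (M) and $N<\infty$ almost surely.*

**(a)** *If $\alpha=2$, then (SF) holds.*

**(b)** *Let $\alpha<2$ and $\mu>0$. Then (SF) holds if*
$$\lim_{x\to\infty}\frac{\log\mathbb P(W_1>x)}{\log x}=-\alpha.\tag{T}$$
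*If (T) fails, there are no constants $a_n>0$ for which $R_n/a_n$ converges in law to a limit other than $0$.*

**(c)** *If $\alpha<2$, $\mu=0$ and $\mathbb E[W_1^\alpha\log^+W_1]=\infty$, then (SF) holds, and $n^{3/(2\alpha)}\kappa^{-n/\alpha}a_n\to\infty$. If $\mathbb P(W_1>x)\sim cx^{-\alpha}$, one can take $a_n=Cn^{-1/(2\alpha)}\kappa^{n/\alpha}$ for a constant $C>0$.*

**(d)** *If $\alpha<2$, $\mu=0$ and $\mathbb E[W_1^\alpha\log^+W_1]<\infty$, then*
$$n^{3/(2\alpha)}\kappa^{-n/\alpha}R_n\xrightarrow{d}Z^{1/\alpha}\zeta'.$$
*Here $\zeta'$ is a centered $\alpha$-stable variable, independent of $Z$, whose Lévy measure charges both half-lines.*

*When $\mu>0$ and (SF) holds, one can take $a_n=(1-\kappa)^{-1/\alpha}\tilde a_n$, where $\tilde a_n$ is the unique solution of*
$$\mathbb E\sum_{|u|=n}h_1(Y_u/\tilde a_n)=1,\qquad h_1(t)=\log\mathbb Ee^{-t(W_1-1)}.\tag{1.1}$$

The four cases are exhaustive. Part (a) replaces finite variance by finiteness of all moments of order less than $2$. Part (b) replaces the tail hypothesis of [17] by a necessary and sufficient one. Part (c) gives a nondegenerate limit where [17] gives zero. Part (d) weakens the moment hypothesis of [18] to one that is sharp, by (c).

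With more information on the tail, either (M) or (NL) can be dropped.

**Theorem 2.** *Allow $N=\infty$. Let $\alpha\in(1,2)$ be any number with $\kappa=M(\alpha)<1$, and let $Z=W(\alpha\theta)$. Then (SF) holds in each of the following cases.*

**(a)** *(NL) holds and $\mathbb P(W_1>x)\asymp x^{-\alpha}$ as $x\to\infty$. In this case $a_n\asymp\kappa^{n/\alpha}$.*

**(b)** *(M) holds, $\mu>0$, and $\mathbb P(W_1>x)$ is regularly varying with index $-\alpha$.*

The critical lattice case is not treated here.

**Example.** Take i.i.d. standard normal displacements independent of $N$, and $\theta\ne0$. Let $\mathbb P(N=n_k)=cn_k^{-\alpha}$ for $k\geq1$, where $\alpha\in(1,2)$. Then $\mu=\log\mathbb EN-\alpha^2\theta^2/2$. For all $\varepsilon,K>0$ and large $x$,
$$c'\,\mathbb P(N>Cx)\le\mathbb P(W_1>x)\le\mathbb P(N>x^{1-\varepsilon})+O(x^{-K}),$$
so (T) can be read from $N$. For $\mu>0$, (SF) holds if $n_k=2^{k^2}$, whereas no nonzero limit exists if $n_k=2^{2^k}$. For $\mu=0$, (SF) holds in both cases.

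### Related ideas

The spread of the weights $Y_u$ averages out irregularities of the tail. We exploit this through a ratio limit theorem, using a step-counting idea that goes back to Chung and Erdős [13]. At criticality we need a ratio theorem for the random sums themselves (Lemma 9). We then identify the limit by a fixed-point argument in the spirit of [8], using conditional Laplace transforms as in [11]. The barrier estimates follow the methods of [1, 2].

Our criteria are analogous to Bramson's for F-KPP fronts [12]. Li [19] found a similar logarithmic criterion for quasi-stationary distributions. Ghosh and Mallein [14] studied the related extremes of a branching random walk perturbed in its last generation, for perturbation tails that are exponential up to a regularly varying factor.

## 2. Preliminaries

The letters $c,C$ denote positive constants that may change from line to line. The ancestor of $u$ in generation $j$ is $u_j$.

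### 2.1. The tilted walk

Put $Z_n=\sum_{|u|=n}e^{-V(u)}=W_n(\alpha\theta)$. The many-to-one formula defines a random walk $S$ by
$$\mathbb E\sum_{|u|=n}e^{-V(u)}F(V(u_1),\dots,V(u_n))=\mathbb EF(S_1,\dots,S_n).$$
Under (NL), differences of points of $\operatorname{supp}S_1$ generate a dense subgroup of $\mathbb R$.

Under (M) there are $q\in(1,2]$ and $\gamma_0\in(0,1-1/\alpha)$ such that
$$\mathbb E\Big(\sum_{|u|=1}e^{-sV(u)}\Big)^q<\infty\qquad\text{for }|s-1|\le\gamma_0.\tag{2.1}$$
To see this, write $\alpha s=\lambda+(1-\lambda)(\alpha+\varepsilon)$ with $\lambda\in(0,1)$, and fix $p\in(1,\alpha)$. By Hölder's inequality,
$$\sum_{|u|=1} Y_u^{\alpha s}\le W_1^\lambda\Big(\sum_{|u|=1} Y_u^{\alpha+\varepsilon}\Big)^{1-\lambda},$$
and the right side has a finite moment of order $(\lambda/p+1-\lambda)^{-1}>1$.

In particular, $\mathbb Ee^{sS_1}<\infty$ for $|s|\le\gamma_0$, and $\mathbb ES_1=\mu$. Also, (2.1) implies the variance and logarithmic moment hypotheses of [1, 2, 20, 21]. Hence $0<Z<\infty$ on survival, and $Z_n\to Z$ in $L^1$ if $\mu>0$ [1, 20].

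Let $I$ be an interval with $p_I=\mathbb P(S_1\in I)>0$. Let $\nu_k$ count those of the first $k$ steps that lie in $I$. Exchangeability and Hoeffding's inequality give
$$\mathbb E[F(S_k)\mid S_1\in I]=\mathbb E\Big[\frac{\nu_k}{kp_I}F(S_k)\Big],\qquad \mathbb P\Big(\Big|\frac{\nu_k}{kp_I}-1\Big|>\eta\Big)\le2e^{-2\eta^2p_I^2k}.\tag{2.2}$$

We use the von Bahr–Esseen inequality $\mathbb E|\sum D_i|^q\le C\sum\mathbb E|D_i|^q$ for martingale differences [5]. Let $X=\sum_{|u|=n}X_u$ be integrable, where $X_u\ge0$ is a function of the path of $u$. Put $\pi(w)=\mathbb E[\sum_{|u|=n,\,u\ge w}X_u\mid\mathcal F_{|w|}]$. Applying the inequality across generations, and then within each generation, gives
$$\mathbb E\big|X-\mathbb E[X\mid\mathcal F_m]\big|^q\le C\sum_{j=m}^{n-1}\mathbb E\sum_{|v|=j}\Big(\sum_{w\text{ child of }v}\pi(w)\Big)^q.\tag{2.3}$$

### 2.2. The conditional Laplace exponent

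Let $\xi$ be either $W-1$ or $W_1-1$. It is centered, nondegenerate and at least $-1$. Let $\rho(x)=x^2$ for $|x|\le1$, and $\rho(x)=2|x|-1$ otherwise. For $t>0$ put
$$h(t)=\log\mathbb Ee^{-t\xi},\qquad H(t)=\mathbb E\rho(t\xi).$$
Subscripts $W$ and $1$ indicate the choice of $\xi$ when it matters.

We have $h\asymp H$ on $(0,\infty)$. For $t\le1$ this follows from $e^{-x}-1+x\asymp\rho(x)$ on $[-1,\infty)$. For $t\ge1$ both functions are of order $t$. Hence $h(2t)\le Ch(t)$, and convexity gives
$$1\le th'(t)/h(t)\le C.\tag{2.4}$$

Since $|\rho'(x+s)-\rho'(x)|\le2\rho'(|s|)$, we have $\rho(x+y)\le\rho(x)+\rho'(x)y+2\rho(y)$. Thus martingale differences satisfy the following inequality of Topchii–Vatutin type [23]:
$$\mathbb E\rho\Big(\sum D_i\Big)\le2\sum\mathbb E\rho(D_i).\tag{2.5}$$
Apply it twice to $W-1=\sum_n\sum_{|u|=n}Y_u(W_1^{(u)}-1)$, where the superscript refers to the subtree rooted at $u$. Together with Jensen's inequality, this gives
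$$H_1(t)\le H_W(t)\le4\,\mathbb E\sum_uH_1(tY_u).\tag{2.6}$$
For $1<p<\alpha$ we have $\rho(x)\le2|x|^p$, $\mathbb EW_1^p<\infty$ and $M(p)<1$. Hence $h(t)\le C_pt^p$ for all $t>0$.

Define
$$f(y)=h(e^{-y/\alpha}),\qquad L(y)=e^yf(y),\qquad\Lambda_n(b)=\sum_{|u|=n}f(V(u)-b).$$
By (2.4), **$\log L$ is Lipschitz**, and
$$e^{s/\alpha}\Lambda_n(b)\le\Lambda_n(b+s)\le e^{Cs}\Lambda_n(b)\qquad(s\ge0).\tag{2.7}$$
The bound on $h$ becomes
$$L(y)\le C_\gamma e^{\gamma y}\qquad(y\in\mathbb R,\ 0<\gamma<1-1/\alpha).\tag{2.8}$$

We always relate $a_n$ and $b_n$ by $a_n=\kappa^{n/\alpha}e^{-b_n/\alpha}$. Let $T_n=\sum_{|u|=n}Y_u\xi^{(u)}$, which is $R_n$ or $\Delta_n$. The branching property and (2.5) give
$$\mathbb E[e^{-tT_n/a_n}\mid\mathcal F_n]=\exp\Lambda_n(b_n+\alpha\log t),\qquad \mathbb E\rho(T_n/a_n)\le C\,\mathbb E\Lambda_n(b_n).\tag{2.9}$$

**Lemma 3.**

(i) *If $\alpha=2$, then $\inf_{y\ge0}L(y)>0$.*

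(ii) *If $\alpha<2$, then (T) is equivalent to $L_1(y)=e^{o(y)}$ as $y\to\infty$, and implies $L_W(y)=e^{o(y)}$.*

(iii) *If $\alpha<2$ and (M) holds, then $\int_0^\infty yL_W(y)\,dy<\infty$ if and only if $\mathbb E[W_1^\alpha\log^+W_1]<\infty$.*

*Proof.* (i) For $t\le1$ we have $H(t)\ge t^2H(1)$.

(ii) Since $H_W(t)\ge H_1(t)\ge\mathbb P(|W_1-1|>1/t)$, condition (T) gives the lower bounds on $L_1$ and $L_W$. The upper bounds are (2.8).

Conversely, put $G(x)=\mathbb P(|W_1-1|>x)$. Then $G(x)\le x^{-\alpha+o(1)}$ by Markov's inequality. If (T) fails, there is $\eta>0$ with $G(z)\le z^{-\alpha-\eta}$ for arbitrarily large $z$. Take $t=z^{-1-\epsilon}$ and split
$$H_1(t)=2t\int_0^\infty(tx\wedge1)G(x)\,dx$$
at $z$ and $z^{1+2\epsilon}$. This gives
$$t^{-\alpha}H_1(t)\le z^{o(1)}\big(z^{-\epsilon(2-\alpha)}+z^{\epsilon(1+\alpha)-\eta}+z^{-\epsilon(\alpha-1)}\big).$$
For small $\epsilon$, this rules out $L_1(y)=e^{o(y)}$.

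(iii) Put $J=\int_0^\infty H(t)t^{-\alpha-1}(1+|\log t|)\,dt$. The part over $t\ge1$ is finite, so $J<\infty$ if and only if $\int_0^\infty yL(y)\,dy<\infty$. By Fubini's theorem, $J_1<\infty$ if and only if $\mathbb E[W_1^\alpha\log^+W_1]<\infty$. Finally, (2.6) gives
$$J_1\le J_W\le4J_1\,\mathbb E\sum_uY_u^\alpha(1+|\log Y_u|)\le CJ_1\sum_n(n+1)\kappa^n.\qquad\square$$

## 3. Reduction to a law of large numbers

We will look for constants $b_n$ such that
$$b_{n+1}-b_n\to0,\qquad\Lambda_n(b_n+s)\xrightarrow{\mathbb P}e^sZ\quad\text{for every }s\in\mathbb R.\tag{$\star$}$$

**Lemma 4.** *Condition $(\star)$ implies $T_n/a_n\xrightarrow{d}Z^{1/\alpha}\zeta$. If it holds for $\xi=W-1$, then (SF) holds and $\Delta_n/a_n\xrightarrow{d}((1-\kappa)Z)^{1/\alpha}\zeta$.*

*Proof.* By monotonicity, every subsequence has a further subsequence along which $(\star)$ holds almost surely, for all $s$ simultaneously. Along it, the conditional Laplace transforms in (2.9) converge to $e^{t^\alpha Z}$ for all $t>0$.

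This implies weak convergence of the conditional laws. Indeed, after tilting by $e^{-x}$ the moment generating functions converge near $0$. Undoing the tilt gives vague convergence to a probability law.

Write $\mathbb Ee^{it\zeta}=e^{-\Psi(t)}$. We conclude that, whenever $t_n\to t$,
$$\mathbb E[e^{it_nT_n/a_n}\mid\mathcal F_n]\to e^{-Z\Psi(t)}\quad\text{in }L^1.\tag{3.1}$$

Now let $\xi=W-1$. We have $R_n=\Delta_n+R_{n+1}$ and $a_{n+1}/a_n\to\kappa^{1/\alpha}$. Choose nonnegative $\mathcal F_n$-measurable variables $Z_n'\to Z$ almost surely. Conditioning first on $\mathcal F_{n+1}$ gives
$$\mathbb E[e^{itR_n/a_n}\mid\mathcal F_n]-e^{-\kappa Z_n'\Psi(t)}\,\mathbb E[e^{it\Delta_n/a_n}\mid\mathcal F_n]\to0\quad\text{in }L^1.$$
Therefore
$$\mathbb E[e^{it\Delta_n/a_n}\mid\mathcal F_n]\to e^{-(1-\kappa)Z\Psi(t)}\quad\text{in }L^1.\tag{3.2}$$

Fix $k$. Condition successively on $\mathcal F_n,\dots,\mathcal F_{n-k}$, using (3.1) and (3.2) with $Z$ replaced by $Z'_{n-k}$. This shows that
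$$\Big(\frac{R_n}{a_n},\frac{\Delta_{n-1}}{a_{n-1}},\dots,\frac{\Delta_{n-k}}{a_{n-k}}\Big)\xrightarrow{d}Z^{1/\alpha}\big(\zeta_0,(1-\kappa)^{1/\alpha}\zeta_1,\dots,(1-\kappa)^{1/\alpha}\zeta_k\big).$$
The identities $R_{n-j}=R_{n-j+1}+\Delta_{n-j}$ now give (SF). $\square$

## 4. Positive drift: sufficiency

In this section $N=\infty$ is allowed.

**Proposition 5.** *Assume (M), $\mu>0$ and $L(y)=e^{o(y)}$ as $y\to\infty$. Assume also either (NL), or that $L(y+s)\sim L(y)$ as $y\to\infty$ for every $s$. Then $(\star)$ holds, with $b_n$ defined by $\mathbb E\Lambda_n(b_n)=1$.*

*Proof.* Put $g_n(b)=\mathbb EL(S_n-b)$, so that $\mathbb E\Lambda_n(b)=e^bg_n(b)$. Call a sequence $(b_n)$ *admissible* if $b_n=o(n)$.

**Step 1: a ratio limit theorem.** For admissible $(b_n)$, the law of large numbers gives $g_n(b_n)\ge e^{-o(n)}$. Using (2.8) with arbitrarily small $\gamma$ gives
$$\mathbb EL(S_n-b_n)^2\le e^{o(n)}.\tag{4.1}$$
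Thus $g_n(b_n)=e^{o(n)}$. By Cauchy–Schwarz, events of exponentially small probability contribute only $o(g_n(b_n))$ to $g_n(b_n)$.

Take $x\in\operatorname{supp}S_1$ and $I=(x-\eta,x+\eta)$. By (2.2) and the last remark,
$$\mathbb E[g_{n-1}(b_n-S_1)\mid S_1\in I]\sim g_n(b_n).$$
The left side is within a factor $e^{\pm C\eta}$ of $g_{n-1}(b_n-x)$, because $\log L$ is Lipschitz. Letting $\eta\to0$, we get $g_{n-1}(b_n-x)\sim g_n(b_n)$.

Let $\mathcal G$ be the set of $(j,s)\in\mathbb Z\times\mathbb R$ such that
$$g_{n+j}(b_n+s)\sim g_n(b_n)\quad\text{for every admissible }(b_n).\tag{4.2}$$
It is a subgroup, since shifts in time and space preserve admissibility. It is closed, since $\log L$ is Lipschitz. It contains $(1,x)$ for all $x\in\operatorname{supp}S_1$.

Under (NL), taking differences gives $\{0\}\times\mathbb R\subset\mathcal G$. Under the alternative hypothesis this inclusion is immediate, because $\mathbb P(S_n-b_n<\mu n/2)$ is exponentially small. In both cases $\mathcal G=\mathbb Z\times\mathbb R$.

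**Step 2: a uniform bound.** Fix an admissible $(b_n)$ and $\epsilon>0$. We claim that for large $n$,
$$g_{n-j}(b_n-x)\le Ce^{\epsilon(j+|x|)}g_n(b_n)\qquad(0\le j\le n,\ x\in\mathbb R).\tag{4.3}$$
There is $\delta\in(0,1)$ such that $g_{k-1}(b)$ and $g_k(b\pm1)$ are at most $e^\epsilon g_k(b)$ whenever $k\ge1/\delta$ and $|b|\le\delta k$. Otherwise some admissible sequence would violate (4.2). Iterating these bounds, and using the Lipschitz property for the fractional part of $x$, proves (4.3) when $j+|x|\le\delta n/4$.

In the remaining range, choose a small $\gamma\le\epsilon/2$ with $0\le\log\mathbb Ee^{\gamma S_1}<\epsilon\delta/8$. By (2.8), for large $n$,
$$\frac{g_{n-j}(b_n-x)}{g_n(b_n)}\le e^{\gamma|x|+o(n)}(\mathbb Ee^{\gamma S_1})^n\le e^{\epsilon|x|/2+\epsilon\delta n/8}\le e^{\epsilon(j+|x|)}.$$

**Step 3: concentration.** Let $X=\Lambda_n(b_n)/\mathbb E\Lambda_n(b_n)$, with $(b_n)$ admissible. In the notation of (2.3),
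$$\pi(w)=e^{-V(w)}\frac{g_{n-|w|}(b_n-V(w))}{g_n(b_n)}\le Ce^{\epsilon|w|}\sum_\pm e^{-(1\pm\epsilon)V(w)}.$$
By (4.2) and dominated convergence, $\mathbb E[X\mid\mathcal F_m]\to Z_m$ in $L^1$ for each fixed $m$.

Since $\mu>0$, we may decrease $q>1$ so that $q-1<\gamma_0$ and $\mathbb Ee^{-(q-1)S_1}<1$. By (2.1) and (2.3),
$$\mathbb E\big|X-\mathbb E[X\mid\mathcal F_m]\big|^q\le C\sum_{j\ge m}\sum_\pm\Big(e^{q\epsilon}\,\mathbb Ee^{-(q(1\pm\epsilon)-1)S_1}\Big)^j.$$
For small $\epsilon$ this tends to $0$ as $m\to\infty$, uniformly in large $n$. Hence $X\to Z$ in $L^1$.

**Step 4: the normalization.** By (2.7), the equation $\mathbb E\Lambda_n(b_n)=1$ has a unique solution, and $|b_n|\le\alpha|\log g_n(0)|=o(n)$. By (4.2), $\mathbb E\Lambda_n(b_n+s)\to e^s$ and $\mathbb E\Lambda_{n+1}(b_n)\to1$. The first limit and Step 3 give $\Lambda_n(b_n+s)\to e^sZ$. The second limit and (2.7) give $b_{n+1}-b_n\to0$. $\square$

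Lemmas 3 and 4 now give (SF) in Theorem 1(a) when $\mu>0$, and in Theorem 1(b) under (T).

To obtain (1.1), apply Proposition 5 also to $\xi=W_1-1$. This gives $\Delta_n/\tilde a_n\xrightarrow{d}Z^{1/\alpha}\zeta$. Comparison with the last assertion of Lemma 4 yields $\tilde a_n\sim(1-\kappa)^{1/\alpha}a_n$.

**Proof of Theorem 2(b).** By [17, Theorem 2.1], regular variation, (M) and $\kappa<1$ imply
$$\mathbb P(W>x)\sim(1-\kappa)^{-1}\mathbb P(W_1>x).\tag{4.4}$$
The Abelian theorem [10, Theorem 8.1.6] then gives $h_W(t)\sim c\,\mathbb P(W>1/t)$ as $t\to0$. So $L_W(y+s)\sim L_W(y)$, and Proposition 5 and Lemma 4 apply. $\square$

**Proof of Theorem 2(a).** Take $\xi=W-1$. The tail hypothesis gives $H_1(t)\le Ct^\alpha$ for all $t$, and $H_1(t)\ge ct^\alpha$ for $t\le1$. By (2.6) and $\kappa<1$, the function $L$ is bounded and $\inf_{y\ge0}L(y)>0$.

If $Z=0$ almost surely, then $(\star)$ holds with $b_n=0$, since $\Lambda_n(s)\le Ce^sZ_n$.

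Otherwise $Z_n\to Z$ in $L^1$ [4, Theorem 1.3]. Also $\sup_{|u|=n}e^{-V(u)}\to0$ almost surely [7, Theorem 3]. Consequently, for each $K$,
$$\mathbb P(S_n\le K)=\mathbb E\sum_{|u|=n}e^{-V(u)}\mathbf 1_{\{V(u)\le K\}}\to0.$$
Redefine "admissible" to mean bounded. Then $g_n(b_n)\asymp1$, and events of vanishing probability contribute $o(1)$ to $g_n(b_n)$. Step 1 above therefore gives (4.2).

In Step 3 we now have $\pi(w)\le Ce^{-V(w)}$, so again $\mathbb E[X\mid\mathcal F_m]\to Z_m$. Write $X=\sum_{|w|=m}e^{-V(w)}\eta_w$. Given $\mathcal F_m$, the $\eta_w$ are independent, and $0\le\eta_w\le CZ_{n-m}^{(w)}$. Truncating them at $K$ gives
$$\mathbb E\Big[\big|X-\mathbb E[X\mid\mathcal F_m]\big|\ \Big|\ \mathcal F_m\Big]\le K\Big(\sum_{|w|=m}e^{-2V(w)}\Big)^{1/2}+2Z_m\sup_k\mathbb E(CZ_k-K)^+.$$
The right side tends to $0$ as $m\to\infty$ and then $K\to\infty$. Thus $X\to Z$ in probability. Step 4 gives $(\star)$ with bounded $b_n$, and Lemma 4 applies. $\square$

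## 5. Positive drift: necessity

Assume the setting of Theorem 1(b).

**Lemma 6.** *Suppose that $\limsup b_n/n\le0$ and that $T_n/a_n$ converges in law to a limit other than $0$. Then $L(y)=e^{o(y)}$.*

*Proof.* If not, (2.8) shows that there are $\eta>0$ and $y_i\to\infty$ with $L(y_i)\le e^{-\eta y_i}$. Take $n=\lfloor y_i/\mu\rfloor$. Since $\log L$ is Lipschitz, there is $\epsilon>0$ such that, for large $i$,
$$L(y)\le e^{-\eta\mu n/2}\qquad\text{whenever }|y-\mu n|\le\epsilon n.$$
The event $\{|S_n-\mu n|>\epsilon n\}$ has exponentially small probability, and (4.1) used only (2.8). So $\mathbb E\Lambda_n(0)=\mathbb EL(S_n)$ is exponentially small along these $n$. By (2.7), $\mathbb E\Lambda_n(b_n)\to0$ along them. Then (2.9) gives $T_n/a_n\to0$ in probability along a subsequence, a contradiction. $\square$

Suppose now that $R_n/a_n\xrightarrow{d}X$, where $X$ is not almost surely $0$. Since $N<\infty$,
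$$\frac{R_{n+1}}{a_n}=\sum_{|u|=1}Y_u\frac{R_n^{(u)}}{a_n}\xrightarrow{d}\sum_{|u|=1}Y_uX_u,$$
with independent copies $X_u$ of $X$. This limit is also not almost surely $0$. By convergence of types, $a_{n+1}/a_n$ converges in $(0,\infty)$. Hence $b_n/n\to\beta$ for some $\beta\in\mathbb R$.

We show that $\beta\le0$. Suppose otherwise, and fix $0<\epsilon<\min(\beta,\mu)/4$. Put
$$\mathcal N_n=\{u:|u|=n,\ |V(u)-\mu n|\le\epsilon n\}.$$
The many-to-one formula gives $\sum_{u\in\mathcal N_n}e^{-V(u)}\to Z$ in $L^1$. So there is $c_0>0$ such that, for large $n$,
$$\mathbb P\big(\#\mathcal N_n\ge c_0e^{(\mu-\epsilon)n}\big)\ge c_0.$$
For large $n$, every $u\in\mathcal N_n$ satisfies $Y_u/a_n\ge e^{-(\mu-2\epsilon)n/\alpha}$.

Let $\xi^s$ be the symmetrization of $W-1$. Symmetrize $R_n$ conditionally on $\mathcal F_n$. Lévy's inequality and tightness give, for a large constant $K$,
$$\mathbb P\Big(\max_{|u|=n}Y_u|\xi_u^s|>Ka_n\Big)\le4\,\mathbb P(|R_n|>Ka_n/2)\le c_0/2.$$
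The $\xi_u^s$ are conditionally independent, so these bounds force
$$\mathbb P\big(|\xi^s|>Ke^{(\mu-2\epsilon)n/\alpha}\big)\le Ce^{-(\mu-\epsilon)n}.$$
Thus $\xi^s$ has a finite moment of some order greater than $\alpha$. The same then holds for $W$ and for $W_1=\mathbb E[W\mid\mathcal F_1]$, contrary to the definition of $\alpha$.

Hence $\beta\le0$, and Lemma 6 gives $L_W(y)=e^{o(y)}$. By Proposition 5 and Lemma 4, $\Delta_n$ has a nonzero limit under a normalization with $b_n=o(n)$. Applying Lemma 6 again gives $L_1(y)=e^{o(y)}$, which is (T). This completes the proof of Theorem 1(b). $\square$

## 6. Zero drift

From now on assume (NL), (M), $N<\infty$ and $\mu=0$, and take $\xi=W-1$. Put
$$d_n=\tfrac32\log n,\qquad\mathcal E_n=\sum_{|u|=n}\delta_{V(u)-d_n},\qquad\underline S_n=\min_{j\le n}S_j.$$
Fix $\gamma\in(0,\gamma_0/2)$ so small that $r:=q(1-\gamma)>1$.

We use three estimates for centered non-lattice walks with finite variance [1, Section 2]. Let $x,z\ge0$, $0\le a\le b$ and $\lambda\in(0,1)$, and let $\mathbb P_x$ denote the law of the walk started at $x$. Then
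$$\mathbb P_x(\underline S_n\ge0,\ S_n\in[a,b])\le C\frac{(1+x)(1+b-a)(1+b)}{(n+1)^{3/2}},\tag{R1}$$
$$\mathbb P_x\Big(\underline S_n\ge0,\ \min_{\lambda n\le j\le n}S_j\ge z,\ S_n-z\in[a,b]\Big)\le C_\lambda\frac{(1+x)(1+b-a)(1+b)}{(n+1)^{3/2}}.\tag{R2}$$
Moreover, there is $c>0$ such that for every $y\ge1$,
$$\liminf_n n^{3/2}\,\mathbb P\Big(\underline S_n\ge0,\ \min_{n/2\le j\le n}S_j\ge d_n,\ S_n-d_n\in[y,y+1)\Big)\ge cy.\tag{R3}$$

### 6.1. Counting particles near the minimum

**Lemma 7.** *For integers $n\ge4$ and $A\ge1$, there is an event $G$ with $\mathbb P(G^c)\le CA^3e^{-A}$ such that $\mathcal E_n((-\infty,-A))=0$ on $G$, and*
$$\mathbb E[\mathcal E_n([y,y+1));G]\le CA^2(1+|y|)e^y\qquad(y\in\mathbb Z).\tag{6.1}$$
*Consequently, for every $s\in(1,2]$,*
$$\sup_{n\ge4}\mathbb E\Big[\Big(\int e^{-sy}\,\mathcal E_n(dy)\Big)^{1/4}\Big]<\infty.\tag{6.2}$$

*Proof.* By (R2) with $\lambda=2/3$, for $3n/4\le j\le n$ and all real $z$,
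$$\mathbb P\Big(\underline S_j\ge-A,\ \min_{n/2\le i\le j}S_i\ge z,\ S_j<z+1\Big)\le CAn^{-3/2}.\tag{6.3}$$
Call a particle $v$ in generation $n-k\in[3n/4,n]$ *low* if
$$V(v)=\min_{n/2\le i\le|v|}V(v_i)<d_n-A-2\log(k+1).$$
Let $G'$ be the event that no particle lies below $-A$ and no particle is low.

The many-to-one formula at the first passage time shows that some particle lies below $-A$ with probability at most $e^{-A}$. By (6.3), the expected number of low particles whose paths stay above $-A$ is at most $CAe^{-A}\sum_k(k+1)^{-2}$. So $\mathbb P(G'^c)\le CAe^{-A}$.

Next, $\mathbb E[\mathcal E_n([y,y+1));G']\le e^{y+1}n^{3/2}\mathbb P(B)$. Here $B$ is the event that the walk stays above $-A$, is never low, and ends in $d_n+[y,y+1)$. Let $j$ be the first time at which it attains its minimum over $[n/2,n]$. We split $B$ into three parts.

* Suppose $S_j\ge d_n-A$. By (R2), this has probability at most $CA(A+|y|)n^{-3/2}$.

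* Suppose $S_j<d_n-A$ and $j<3n/4$. Apply (R1) before and after time $j$, and sum over $j$. The probability is at most
$$Cn\cdot Ad_n^2n^{-3/2}\cdot d_n(d_n+A+|y|)n^{-3/2}\le CA(A+|y|)n^{-3/2}.$$

* Suppose $j=n-k\ge3n/4$ and $S_j\in d_n-A-l+[0,1)$ for an integer $l\ge1$. As the walk is never low, $l\le1+2\log(k+1)$. Apply (6.3) before time $j$ and (R1) afterwards. The total probability is at most
$$CAn^{-3/2}\sum_{k\ge0}\ \sum_{1\le l\le1+2\log(k+1)}\frac{A+|y|+l}{(k+1)^{3/2}}\le CA(A+|y|)n^{-3/2}.$$

This proves (6.1) for $G'$. Summing over $y<-A$ shows that $G=G'\cap\{\mathcal E_n((-\infty,-A))=0\}$ has the required probability.

Finally, the integral in (6.2) has expectation at most $C_sA^3e^A$ on $G$. It therefore exceeds $e^{2A}$ with probability at most $C_sA^3e^{-A}$, which gives (6.2). $\square$

**Lemma 8.** *There is $c_1\in(0,1)$ such that, for every integer $y\ge1$ and all $n\ge n_0(y)$,*
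$$\mathbb P\big(\mathcal E_n([y,y+1))\ge c_1ye^y\big)\ge c_1.$$

*Proof.* Call $v$ *good* if $V(v_i)\ge0$ for all $i\le|v|$, and $V(v_i)\ge d_n$ for $n/2\le i\le|v|$. Put
$$X=\sum_{|u|=n,\ u\text{ good}}e^{d_n-V(u)}\mathbf 1_{\{V(u)-d_n\in[y,y+1)\}}\le e^{-y}\mathcal E_n([y,y+1)).$$
By (R2) and (R3), $cy\le\mathbb EX\le Cy$ for large $n$.

We apply (2.3) with $m=0$. Let $|w|=j+1$. Then $\pi(w)=0$ unless $w$ is good. Using (R2) in the first range below, (R1) in the others, and $1+x\le Ce^{\gamma x}$ for $x\ge0$, we obtain
$$\pi(w)\le Cy\times\begin{cases}e^{-(1-\gamma)V(w)},&j\le n/4,\\ d_ne^{-(1-\gamma)V(w)},&n/4<j<n/2,\\ (n-j)^{-3/2}e^{-(1-\gamma)(V(w)-d_n)},&n/2\le j<n.\end{cases}$$
Since $r>1$, the many-to-one formula and the same estimates give
$$\mathbb E\sum_{|v|=j,\ v\text{ good}}e^{-rV(v)}\le C(j+1)^{-3/2}$$
and
$$\mathbb E\sum_{|v|=j,\ v\text{ good}}e^{-r(V(v)-d_n)}\le\begin{cases}Cd_n,&n/2\le j<3n/4,\\ C,&3n/4\le j\le n.\end{cases}$$
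By (2.1), the $j$th term in (2.3) is therefore at most
$$Cy^q\big((j+1)^{-3/2}+d_n^2n^{-3/2}+(n-j)^{-3/2}\big).$$
Summing gives $\mathbb EX^q\le Cy^q$. Hölder's inequality now yields $\mathbb P(X\ge\mathbb EX/2)\ge c$, with $c$ independent of $y$. $\square$

### 6.2. A ratio limit theorem for the random sums

Now call $(b_n)$ *admissible* if $b_n=o(n)$ and $b_n-d_n\to-\infty$. For nonnegative random variables, write $A_n\approx B_n$ if $(1+A_n)/(1+B_n)\to1$ in probability. This equivalence relation is preserved when both sides are multiplied by a positive constant.

**Lemma 9.** *For all admissible $(b_n)$, $j\in\mathbb Z$ and $s\in\mathbb R$,*
$$\Lambda_{n+j}(b_n+s)\approx e^s\Lambda_n(b_n).$$

*Proof.* As in Proposition 5, the pairs $(j,s)$ with this property form a closed subgroup of $\mathbb Z\times\mathbb R$. By (NL), it suffices to treat $(-1,-x)$ for $x\in\operatorname{supp}S_1$.

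Fix $\eta\in(0,1)$ and $I=(x-\eta,x+\eta)$. Write $y_u=V(u)-b_n$, and set
$$\langle F\rangle_m=\sum_{|u|=m}e^{-y_u}F(y_u),\qquad\Sigma_m(s)=\sum_{|u|=m}e^{-sy_u},$$
$$QF(y)=\mathbb EF(y+S_1),\qquad Q_IF(y)=\mathbb E[F(y+S_1)\mid S_1\in I].$$
Then $\mathbb E[\langle F\rangle_{m+k}\mid\mathcal F_m]=\langle Q^kF\rangle_m$ and $\langle L\rangle_n=\Lambda_n(b_n)$. Also, $\langle Q_IL\rangle_{n-1}$ is within a factor $e^{\pm C\eta}$ of $e^x\Lambda_{n-1}(b_n-x)$, where $C$ is the Lipschitz constant of $\log L$. As $\eta$ is arbitrary, it is enough to prove
$$|\langle Q_IL\rangle_{n-1}-\langle L\rangle_n|\le\eta\langle L\rangle_n+o_{\mathbb P}(1).\tag{6.4}$$
In the rest of the proof, constants may depend on $x$ and $\eta$. Admissibility and (6.2) give
$$\max_{n/2\le m\le n}\mathbb E\big[\Sigma_m(s)^{1/4}\big]\to0\qquad(1<s\le2).\tag{6.5}$$

We will average the particles at height about $l$ over their last $\lceil\delta l\rceil$ generations. Let
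$$K=1\vee\mathbb E\Big(\sum_{|u|=1}e^{-(1-\gamma)V(u)}\Big)^q.$$
Choose $\delta>0$ with $\delta\log K\le q\gamma/4$ and $\gamma/(4\delta)>\log\mathbb Ee^{2\gamma S_1}$. Put $l_n=\lfloor n/(4\delta)\rfloor$, and split
$$L=L\mathbf 1_{(-\infty,1)}+\sum_{l=1}^{l_n}F_l+L\mathbf 1_{[l_n+1,\infty)},\qquad F_l=L\mathbf 1_{[l,l+1)}.$$

*The outer pieces.* By (6.5), $\min_{|u|=m}y_u\to\infty$ in probability for $m=n-1$ and $m=n$. So with probability tending to $1$, the first piece contributes nothing to either term on the left of (6.4). By (2.8) and $Q_I\le Q/p_I$, the expected contribution of the last piece to either term is at most
$$Ce^{(1-2\gamma)b_n}e^{-\gamma n/(4\delta)}(\mathbb Ee^{2\gamma S_1})^n\to0.$$

*Replacing each $F_l$ by an average.* For $1\le l\le l_n$, put $k=\lceil\delta l\rceil$ and $m=n-k\ge n/2$. Define
$$D_l=\langle F_l\rangle_n-\langle Q^kF_l\rangle_m,\qquad D_l'=\langle Q_IF_l\rangle_{n-1}-\langle Q^{k-1}Q_IF_l\rangle_m.$$
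By (2.8), both $F_l$ and $Q_IF_l$ are bounded by $Ce^{\gamma l/2}$. Both are supported within a bounded distance of $l$. Hence both are at most $Ce^{-\gamma l/2}e^{\gamma y}$ at every point $y$.

Given $\mathcal F_m$, each of $D_l$ and $D'_l$ is a sum of independent centered contributions from the subtrees of generation $m$. Minkowski's inequality and induction give $\mathbb E(\sum_{|u|=k}e^{-(1-\gamma)V(u)})^q\le K^k$. The von Bahr–Esseen inequality therefore yields
$$\mathbb E\big[|D_l|^q+|D_l'|^q\mid\mathcal F_m\big]\le Ce^{-q\gamma l/2}K^k\,\Sigma_m(r)\le Ce^{-q\gamma l/4}\,\Sigma_m(r).$$
By conditional Jensen, (6.5) and subadditivity of $t^{q/4}$,
$$\mathbb E\Big[\Big(\sum_{l\le l_n}(|D_l|+|D_l'|)\Big)^{q/4}\Big]\to0.\tag{6.6}$$

*Comparing the averages.* By (2.2),
$$|Q^{k-1}Q_IF_l(y)-Q^kF_l(y)|\le\eta\,Q^kF_l(y)+p_I^{-1}\,\mathbb E\Big[F_l(y+S_k);\ \Big|\frac{\nu_k}{kp_I}-1\Big|>\eta\Big].$$
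For small $\gamma'>0$, (2.8) gives $F_l(y)\le Ce^{2\gamma'l}e^{-\gamma'y}$. By Cauchy–Schwarz and (2.2), the last term is at most
$$Ce^{2\gamma'l}(\mathbb Ee^{-2\gamma'S_1})^{k/2}e^{-\eta^2p_I^2k}e^{-\gamma'y}\le Ce^{-cl}e^{-\gamma'y},$$
provided $\gamma'$ is small enough. Hence
$$|\langle Q_IF_l\rangle_{n-1}-\langle F_l\rangle_n|\le\eta\langle F_l\rangle_n+2|D_l|+|D_l'|+Ce^{-cl}\,\Sigma_m(1+\gamma').$$
Sum over $l\le l_n$. The sums of the last three terms tend to $0$ in probability, by (6.5) and (6.6). This proves (6.4). $\square$

### 6.3. The law of large numbers

**Proposition 10.** *Suppose $\int_0^\infty yL(y)\,dy=\infty$. Define $b_n$ by*
$$\mathbb Ee^{-\Lambda_n(b_n)}=\mathbb Ee^{-Z}.$$
*Then $(b_n)$ is admissible and $(\star)$ holds.*

*Proof.* Let $p_0$ be the extinction probability, so that $p_0<\mathbb Ee^{-Z}<1$. By (2.7), the function $b\mapsto\mathbb Ee^{-\Lambda_n(b)}$ decreases continuously and strictly from $1$ to a value at most $p_0$. Thus $b_n$ is well defined.

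*Admissibility.* For each $\epsilon>0$, (2.8) with a small exponent gives $\mathbb E\Lambda_n(-\epsilon n)\to0$. So $b_n\ge-\epsilon n$ eventually.

Fix $x\in\mathbb R$, and put $w_y=c_1ye^yf(y+1+x)$. Since $\log L$ is Lipschitz, $\sum_{y\ge1}w_y=\infty$. If $A_y$ denotes the event in Lemma 8, then
$$\Lambda_n(d_n-x)\ge\sum_{y=1}^{y_0}w_y\mathbf 1_{A_y}.$$
A $[0,1]$-valued variable with mean at least $c_1$ is at least $c_1/2$ with probability at least $c_1/2$. So for large $n$, the last sum is at least $(c_1/2)\sum_{y\le y_0}w_y$ with probability at least $c_1/2$. As $y_0$ is arbitrary,
$$\limsup_n\mathbb Ee^{-\Lambda_n(d_n-x)}\le1-c_1/2\qquad\text{for every }x.$$
Apply this to the $N_m$ subtrees of generation $m$. The bound improves to $\mathbb E(1-c_1/2)^{N_m}$, which tends to $p_0$ as $m\to\infty$. Hence $b_n<d_n-x$ eventually, for every $x$. So $(b_n)$ is admissible.

*Identification of the limit.* Take a subsequence along which $\Lambda_n(b_n)$ converges in law in $[0,\infty]$. Let $\varphi(t)$, $t>0$, be the Laplace transform of the limit. By Lemma 9, the branching property and $N<\infty$,
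$$\mathbb E[e^{-t\Lambda_n(b_n)}\mid\mathcal F_m]\to\prod_{|w|=m}\varphi(te^{-V(w)})\quad\text{almost surely}\tag{6.7}$$
along this subsequence. In particular,
$$\varphi(t)=\mathbb E\prod_{|w|=1}\varphi(te^{-V(w)}).\tag{6.8}$$
Letting $t\downarrow0$ shows that $\varphi(0+)$ is a fixed point of the offspring generating function. Since $\varphi(0+)\ge\varphi(1)>p_0$, we get $\varphi(0+)=1$.

We now use the uniqueness theorem for the smoothing transform [3, 9]. Under $\mu=0$, (NL) and (2.1), the Laplace transforms of probability laws on $[0,\infty)$ that solve (6.8) are exactly those of $cZ$, $c\ge0$. Our normalization forces $c=1$.

Since $Z=\sum_{|w|=m}e^{-V(w)}Z^{(w)}$, the limit in (6.7) is $\mathbb E[e^{-tZ}\mid\mathcal F_m]$, and (6.7) holds along the full sequence. Taking $t=2$ gives $\mathbb Ee^{-2\Lambda_n(b_n)}\to\mathbb Ee^{-2Z}$. Taking $t=1$, and approximating $e^{-Z}$ by $\mathcal F_m$-measurable variables, gives $\mathbb Ee^{-\Lambda_n(b_n)-Z}\to\mathbb Ee^{-2Z}$. Hence $e^{-\Lambda_n(b_n)}\to e^{-Z}$ in $L^2$.

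Lemma 9 now gives $\Lambda_{n+j}(b_n+s)\to e^sZ$ in probability for all $j$ and $s$. In particular, $\Lambda_{n+1}(b_n)$ and $\Lambda_{n+1}(b_{n+1})$ both tend to $Z$. By (2.7), $b_{n+1}-b_n\to0$. $\square$

**Proof of Theorem 1(a) for $\mu=0$, and of Theorem 1(c).** Lemma 3, Proposition 10 and Lemma 4 give (SF). Admissibility gives
$$n^{3/(2\alpha)}\kappa^{-n/\alpha}a_n=e^{(d_n-b_n)/\alpha}\to\infty.$$

Suppose that $\alpha<2$ and $\mathbb P(W_1>x)\sim cx^{-\alpha}$. By (4.4) and the Abelian theorem, $L(y)\to c'>0$. Since $\min_{|u|=n}V(u)-b_n\to\infty$ in probability,
$$\Lambda_n(b_n)=(c'+o_{\mathbb P}(1))e^{b_n}Z_n.$$
Aïdékon and Shi [2] proved that $\sqrt n\,Z_n\to(2/(\pi\mathbb ES_1^2))^{1/2}Z$ in probability. Therefore $e^{b_n}\sim c''\sqrt n$, which is the stated normalization. $\square$

## 7. Proof of Theorem 1(d)

By Lemma 3, $\int_0^\infty ye^yf(y)\,dy<\infty$. Lemma 7 then has two consequences:

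* the variables $\int f\,d\mathcal E_n$ are tight;
* $\int_{|y|>K}f\,d\mathcal E_n\to0$ in probability as $K\to\infty$, uniformly in $n$.

Madaule's theorem [21, Theorem 1.1] states that, conditionally on survival, $\mathcal E_n$ converges in law for the vague topology to a point process $\mathcal P$ translated by $-\log Z$. The process $\mathcal P$ is independent of $Z$. It consists of the points $x_i+z$, $z\in\mathcal D_i$, where $(x_i)$ is a Poisson process of intensity $\lambda e^x\,dx$ for some $\lambda>0$, and the $\mathcal D_i$ are independent copies of a nontrivial point process $\mathcal D$.

Tightness and Fatou's lemma, together with the Lipschitz property of $\log f$, give $\sum_{y\in\mathcal P}f(y)<\infty$ almost surely.

Take $b_n=d_n$, and let $\phi$ be the characteristic function of $\xi$. Since $\xi$ is centered and $|e^{ix}-1-ix|\le2\rho(x)$,
$$|1-\phi(te^{-y/\alpha})|\le C_tf(y).\tag{7.1}$$
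Moreover, $\mathbb Ee^{itR_n/a_n}=\mathbb E\prod_{y\in\mathcal E_n}\phi(te^{-y/\alpha})$.

Multiply $1-\phi(te^{-y/\alpha})$ by a continuous, compactly supported, $[0,1]$-valued cutoff equal to $1$ on $[-K,K]$. The product then becomes a bounded, vaguely continuous functional of $\mathcal E_n$. By (7.1), it changes by at most $2\wedge C_t\int_{|y|>K}f\,d\mathcal E_n$. Letting $n\to\infty$ and then $K\to\infty$, we obtain
$$\mathbb Ee^{itR_n/a_n}\to\mathbb E\,\Phi(tZ^{1/\alpha}),\qquad\Phi(t)=\mathbb E\prod_{y\in\mathcal P}\phi(te^{-y/\alpha}).$$
This includes the extinction event, on which $Z=0$ and $R_n=0$ eventually.

It remains to identify $\Phi$. Finiteness of $\sum_{y\in\mathcal P}f(y)$ and Campbell's theorem give
$$\sum_{z\in\mathcal D}f(z)<\infty\ \text{ a.s.},\qquad\int_{\mathbb R}e^x\,\mathbb E\Big[1\wedge\sum_{z\in\mathcal D}f(x+z)\Big]dx<\infty.\tag{7.2}$$
Let $\chi=\sum_{z\in\mathcal D}e^{-z/\alpha}\xi_z$, with independent copies $\xi_z$ of $\xi$. Given $\mathcal D$, this series converges in $L^1$, by (2.5), (7.2) and the inequality $\mathbb E|X|\le\mathbb E\rho(X)+(\mathbb E\rho(X))^{1/2}$. Given a nonempty $\mathcal D$, its sum is centered and nondegenerate. So $\chi$ takes both signs with positive probability.

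The exponential formula for Poisson processes, with $s=e^{-x/\alpha}$, gives
$$\Phi(t)=\exp\Big(\lambda\alpha\int_0^\infty\mathbb E[e^{its\chi}-1]\,s^{-\alpha-1}\,ds\Big).$$
The integral in $s$ converges absolutely by (7.1) and (7.2). By Tonelli's theorem, its real part equals $-c|t|^\alpha\mathbb E|\chi|^\alpha$. Hence $\mathbb E|\chi|^\alpha<\infty$, and so $\mathbb E\chi=0$.

We may therefore insert $-its\chi$ inside the expectation and apply Fubini's theorem. This shows that $\Phi$ is the characteristic function of a centered $\alpha$-stable law whose Lévy measure $\Pi$ satisfies, for $v>0$,
$$\Pi((v,\infty))=\lambda\,\mathbb E[(\chi^+)^\alpha]\,v^{-\alpha},\qquad\Pi((-\infty,-v))=\lambda\,\mathbb E[(\chi^-)^\alpha]\,v^{-\alpha}.$$
Both coefficients are positive. $\square$
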